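\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,times,hyperref}

\title[Euclidean Distortion of Distance Regular Graphs]
{The Euclidean Distortion of Distance Regular Graphs by Averaging and
Straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{abstract}
We prove Vallentin's lower bound for the Euclidean distortion of a
distance regular graph in a few lines, using only the spectral theorem
for the adjacency matrix. One further step, which replaces the
increments of a radial function by their absolute values, turns the
bound into the exact formula recently found by Kurihara. Neither
semidefinite programming nor the Perron--Frobenius theorem is needed.
The distortions of Hamming graphs, Johnson graphs and strongly regular
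graphs then follow without any estimates for orthogonal polynomials.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

We write $x \cdot y$ and $\|x\|$ for the usual inner product and norm
of $\R^m$. A map $\varrho$ from a finite metric space $(X,d)$ to
$\R^m$ is an embedding with \emph{distortion} $D$ if
\[
d(x,y) \leq \|\varrho(x) - \varrho(y)\| \leq D\, d(x,y)
\qquad (x,y \in X).
\]
The infimum of these numbers $D$, over all $m$ and all $\varrho$, is
the \emph{least distortion} $c_2(X,d)$. For a connected graph $G$ with
its path metric we denote it by $c_2(G)$.

Enflo \cite{enflo} determined the least distortion of the cube.
Linial, London and Rabinovich \cite{llr} described $c_2$ by a
semidefinite program, which Linial and Magen \cite{lm} solved for
products of cycles. Vallentin \cite{vallentin} obtained a spectral
lower bound for all distance regular graphs and showed that it is
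attained for Hamming graphs, Johnson graphs and strongly regular
graphs. Cioab\u{a}, Gupta, Ihringer and Kurihara \cite{cgik} found
graphs for which it is not attained, and extended it from the diameter
to every distance. Kurihara \cite{kurihara} has now proved that the
extended bound is exact, and that the second largest eigenvalue always
gives an optimal embedding.

We know of two routes to Vallentin's bound in the literature. The one
in \cite{vallentin, cgik} symmetrizes an optimal embedding and then
uses the dual semidefinite program. The one in \cite{kurihara} deduces
the bound from a sharp inequality between mean squared distances. That
inequality rests on the monotonicity of a cosine sequence, on a
nonnegative matrix representation computed in a special basis, and on
the Perron--Frobenius theorem.

Here both the bound and the exact formula are proved without these
tools. For the bound, we observe that a ratio of two mean squared
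distances is a weighted average of the quotients in Vallentin's
theorem. The gain in this part lies in what is left out, and we claim
no new idea for it. Comparing sums of squared distances goes back to
Enflo (see \cite[Chapter 15]{matousek}), our inequality expresses the
positive semidefiniteness of Vallentin's dual matrix, and our
expansion is a scalar form of the trace computation in
\cite[Proposition 4.2]{kurihara}.

The new part is the passage to the exact formula. If the increments of
a radial function are replaced by their absolute values, then no edge
changes its length and no pair of vertices moves closer. Using this
twice replaces the matrix construction in \cite[Section 3]{kurihara}
and also supplies the monotonicity that is quoted there. The device is
borrowed from the theory of birth and death chains, where it shows
that the eigenfunction of the spectral gap is monotone (on this fact
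see e.g.\ \cite{chen}). It is a variational counterpart of the
positivity discovered by Kurihara.

Section~\ref{sec:results} fixes notation and states the theorems.
Section~\ref{sec:bound} contains the whole proof of Vallentin's bound.
The exact formula is proved in Section~\ref{sec:exact} and applied to
the three families in Section~\ref{sec:examples}.

\section{Statement of Results}
\label{sec:results}

We begin with the standard notions that occur in the statements; see
\cite[Section 4.1]{bcn}. Let $G$ be a finite connected graph with
vertex set $V$, path metric $d$ and diameter $n \geq 1$. It is
\emph{distance regular} if, whenever $d(x,y) = i$, the numbers $c_i$,
$a_i$, $b_i$ of neighbors of $x$ at distance $i-1$, $i$, $i+1$ from
$y$ depend on $i$ alone.

\begin{example}[Hamming Graphs]
The vertices of $H(q,n)$ are the words of length $n$ over $q \geq 2$
letters, and an edge changes one letter. Here $b_i = (n-i)(q-1)$ and
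$c_i = i$.
\end{example}

\begin{example}[Johnson Graphs]
The vertices of $J(v,n)$, where $v \geq 2n$, are the $n$-subsets of a
$v$-set, and an edge exchanges one element. Here $b_i = (n-i)(v-n-i)$
and $c_i = i^2$.
\end{example}

\begin{example}[Strongly Regular Graphs]
The strongly regular graphs of diameter $2$ are the distance regular
graphs with $n = 2$. Their parameters are $(\nu,k,\lambda,\mu) =
(|V|, b_0, a_1, c_2)$.
\end{example}

Let $A_i$ be the $0$-$1$ matrix of the relation $d(x,y) = i$. With
terms out of range omitted, we have
\begin{equation}
\label{eq:recurrence}
A_1 A_i = b_{i-1} A_{i-1} + a_i A_i + c_{i+1} A_{i+1},
\end{equation}
so that $A_i = v_i(A_1)$ for a polynomial $v_i$ of degree $i$, with
$v_1(t) = t$. Let $\theta_0 > \dots > \theta_n$ be the distinct
eigenvalues of $A_1$, and let $U_0, \dots, U_n \subseteq \R^V$ be their
eigenspaces. The space $U_0$ consists of the constant functions, and
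every vertex has exactly $k_i = v_i(\theta_0) > 0$ vertices at distance
$i$. In particular $k_1 = \theta_0$.

The principal theorem of \cite{vallentin} is the following.

\begin{theorem}[Vallentin]
\label{th:main}
Every distance regular graph $G$ of diameter $n$ satisfies
\begin{equation}
\label{eq:main}
c_2(G)^2 \geq \frac{n^2 v_n(\theta_0)}{v_1(\theta_0)}
\min_{1 \leq j \leq n}
\frac{v_1(\theta_0) - v_1(\theta_j)}{v_n(\theta_0) - v_n(\theta_j)}.
\end{equation}
\end{theorem}

A denominator may vanish, as it does for the $4$-cycle; the quotient
is then read as $+\infty$. It is more convenient to work with the
normalized reciprocals
\[
S_i(j) = \frac{1 - v_i(\theta_j)/k_i}{1 - \theta_j/k_1},
\qquad M_i = \max_{1 \leq j \leq n} S_i(j)
\qquad (1 \leq i, j \leq n).
\]

\begin{theorem}[Kurihara]
\label{th:exact}
For every distance regular graph $G$ of diameter $n$ we have $M_i =
S_i(1) > 0$ for $i = 1, \dots, n$, and
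\[
c_2(G)^2 = \max_{1 \leq i \leq n} \frac{i^2}{S_i(1)}.
\]
An optimal embedding is obtained by projecting the standard basis of
$\R^V$ orthogonally onto $U_1$ and rescaling.
\end{theorem}

Kurihara also shows that $S_i(j) < S_i(1)$ for $i, j \geq 2$, and that
the distances $i \leq n/2$ may be omitted from the maximum. We do not
need or reprove these refinements. Finally, we recover the values
computed in \cite[Theorem 2.5]{vallentin}.

\begin{theorem}[Vallentin]
\label{th:examples}
\noindent
\begin{enumerate}
\item[(a)] $c_2(H(q,n)) = \sqrt{n}$.
\item[(b)] $c_2(J(v,n)) = \sqrt{n}$.
\item[(c)] If $G$ is strongly regular of diameter $2$ with parameters
$(\nu,k,\lambda,\mu)$, then
\[
c_2(G)^2 = \frac{4(\nu-k-1)(k-r)}{k(\nu-k+r)},
\]
where $r = \theta_1 = \frac12\big(\lambda - \mu +
\sqrt{(\lambda-\mu)^2 + 4(k-\mu)}\big)$.
\end{enumerate}
\end{theorem}

In \cite{vallentin} the radicand in (c) is printed as $\nu$. That this
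eigenvalue is misstated there was noted in \cite{cgik}.

\section{Proof of Theorem~\ref{th:main}}
\label{sec:bound}

For a map $f : V \to \R^m$ and $1 \leq i \leq n$, let $W_i(f)$ be the
mean of $\|f(x) - f(y)\|^2$ over the $|V| k_i$ ordered pairs with
$d(x,y) = i$.

First let $f$ be real valued, and write $f = f_0 + \dots + f_n$ with
$f_j \in U_j$. Expanding the squares and using $A_i = v_i(A_1)$ gives
\begin{equation}
\label{eq:expansion}
W_i(f) = \frac{2}{|V|}\, f \cdot \Big(f - \frac{A_i f}{k_i}\Big)
= \frac{2}{|V|} \sum_{j=1}^n
\Big(1 - \frac{v_i(\theta_j)}{k_i}\Big) \|f_j\|^2,
\end{equation}
where the term $j = 0$ is absent because $v_i(\theta_0) = k_i$.
Comparing term by term with the case $i = 1$, we get
\begin{equation}
\label{eq:average}
W_i(f) = \sum_{j=1}^n S_i(j)\, W_1(f_j)
\leq M_i \sum_{j=1}^n W_1(f_j) = M_i\, W_1(f).
\end{equation}
Now let $\varrho$ be an embedding with distortion $D$. Adding up
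\eqref{eq:average} over its coordinate functions yields
\begin{equation}
\label{eq:bound}
i^2 \leq W_i(\varrho) \leq M_i\, W_1(\varrho) \leq M_i\, D^2.
\end{equation}
Hence $M_i > 0$ and $c_2(G)^2 \geq i^2/M_i$. For $i = n$ this is
\eqref{eq:main}: the numbers $S_n(j)$ are nonnegative, by
\eqref{eq:average} applied to an eigenvector, so $1/M_n = \min_j
1/S_n(j)$. \qed

\section{Proof of Theorem~\ref{th:exact}}
\label{sec:exact}

Fix a vertex $o$. A function $f : V \to \R$ is \emph{radial} if $f(x)
= F(d(o,x))$ for some sequence $F(0), \dots, F(n)$. We call $f$
\emph{increasing} if it is radial and this sequence is nondecreasing
and not constant.

Every $U_j$ contains a nonzero radial function. Indeed, the orthogonal
projection $P_j$ onto $U_j$ is a polynomial in $A_1$. By
\eqref{eq:recurrence} it is a linear combination of $A_0, \dots, A_n$,
so $(P_j)_{xy}$ depends only on $d(x,y)$. Its column at $o$ is
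therefore radial, and is nonzero because it contains every value
occurring in $P_j$.

The \emph{straightening} of a nonconstant radial function $f$ is the
increasing function
\[
f^*(x) = \sum_{l=1}^{d(o,x)} |F(l) - F(l-1)|.
\]
By the triangle inequality,
\begin{equation}
\label{eq:straight}
|f^*(x) - f^*(y)| \geq |f(x) - f(y)| \qquad (x,y \in V).
\end{equation}
Equality holds for adjacent vertices, since their distances from $o$
differ by at most one. Thus $W_1(f^*) = W_1(f)$ and $W_i(f^*) \geq
W_i(f)$.

\begin{lemma}
\label{lem:increasing}
No increasing function is orthogonal to $U_1$.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}
\label{eq:chebyshev}
2|V|\, f \cdot g = \sum_{x,y \in V} (f(x) - f(y))(g(x) - g(y)),
\end{equation}
which holds whenever $g$ has mean zero. Take a nonzero radial $u \in
U_1$, and let $g$ be $u^*$ minus its mean. Then $\|g\| \geq \|u\|$ by
\eqref{eq:straight} and \eqref{eq:chebyshev}, while $W_1(g) = W_1(u)$.
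So \eqref{eq:expansion} gives
\[
\sum_{j=1}^n (k_1 - \theta_j) \|g_j\|^2 = (k_1 - \theta_1) \|u\|^2
\leq (k_1 - \theta_1) \sum_{j=1}^n \|g_j\|^2.
\]
Since $\theta_j < \theta_1$ for $j \geq 2$, this forces $g \in U_1$.

The function $g$ is increasing. If $f$ is increasing too, then all
terms on the right of \eqref{eq:chebyshev} are nonnegative, and those
with $x = o$ and $d(o,y) = n$ are positive. Hence $f \cdot g > 0$.
\end{proof}

We now show that $M_i = S_i(1)$. Choose a nonzero radial function $u$
in an eigenspace $U_h$, $h \geq 1$, with $S_i(h) = M_i$, and put $f =
u^*$. Then
\[
W_i(f) \geq W_i(u) = M_i\, W_1(u) = M_i\, W_1(f).
\]
So equality holds in \eqref{eq:average}, which means that $S_i(j) =
M_i$ for every $j \geq 1$ with $f_j \neq 0$. By
Lemma~\ref{lem:increasing}, $j = 1$ is such an index.

Put $D^2 = \max_i i^2/S_i(1)$. By \eqref{eq:bound} we have $c_2(G)
\geq D$. For the converse, let $\varrho(x)$ be the column of $P_1$ at
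$x$. The number
\[
\|\varrho(x) - \varrho(y)\|^2 = (P_1)_{xx} - 2(P_1)_{xy} + (P_1)_{yy}
\]
depends only on $i = d(x,y)$, so for $i \geq 1$ it equals
$W_i(\varrho)$. The coordinate functions of $\varrho$ lie in $U_1$ and
are not all zero. Hence $W_1(\varrho) > 0$, and $W_i(\varrho) =
S_i(1)\, W_1(\varrho)$ by \eqref{eq:average}. Rescale $\varrho$ so
that edges have length one. Pairs at distance $i$ are then mapped to
distance $\sqrt{S_i(1)}$, and
\begin{equation}
\label{eq:upper}
i/D \leq \sqrt{S_i(1)} \leq i,
\end{equation}
by the definition of $D$ and by the triangle inequality along a
shortest path. Thus $D\varrho$ has distortion $D$. \qed

\section{Examples}
\label{sec:examples}

\subsection{Hamming Graphs and Johnson Graphs}

Both families satisfy
\[
b_i - c_i = k_1 - \gamma i \qquad (0 \leq i \leq n),
\]
with $\gamma = q$ for $H(q,n)$ and $\gamma = v$ for $J(v,n)$. We show
that this relation alone implies $c_2(G) = \sqrt{n}$.

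Let $f(x) = d(o,x) - k_1/\gamma$. If $d(o,x) = i$, then
\[
(A_1 f)(x) = k_1 f(x) + b_i - c_i = (k_1 - \gamma) f(x).
\]
So $f$ is an increasing eigenvector, and it belongs to $U_1$ by
Lemma~\ref{lem:increasing}. Evaluating $A_i f = v_i(\theta_1) f$ at
$o$ gives $1 - v_i(\theta_1)/k_i = \gamma i/k_1$. Therefore $S_i(1) =
i$, and Theorem~\ref{th:exact} yields $c_2(G)^2 = n$. This proves (a)
and (b) of Theorem~\ref{th:examples}.

\subsection{Strongly Regular Graphs}

Here $k_2 = \nu - k - 1$, and $A_0 + A_1 + A_2$ is the all-ones
matrix. Hence $v_2(\theta_j) = -1 - \theta_j$ for $j = 1, 2$. From
$A_1^2 = kA_0 + \lambda A_1 + \mu A_2$ we see that $\theta_1$ and
$\theta_2$ are the roots of $t^2 - (\lambda - \mu)t - (k - \mu)$, which
gives the stated value of $r = \theta_1$. Moreover,
\[
S_1(1) = 1, \qquad S_2(1) = \frac{k(\nu - k + r)}{(\nu - k - 1)(k - r)}.
\]
Since $S_2(1) \leq 4$ by \eqref{eq:upper}, Theorem~\ref{th:exact}
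gives $c_2(G)^2 = 4/S_2(1)$. This proves (c).

\end{document}
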